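\documentclass{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{co}{Corollary}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ball}{\mathcal B}
\newcommand{\risk}{\mathcal E}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{Learning from convex losses: the exact minimax constant of stochastic convex optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the minimization of an expected convex loss over a Euclidean ball of radius $R$, on the basis of $n$ independent $L$-Lipschitz losses that are observed in full. Stochastic gradient descent has expected excess risk at most $LR/\sqrt{n+1}$. The order of this bound is known to be optimal, and so is its constant when each loss is accessed through a single subgradient. We determine the best constant for arbitrary learning rules. The dimension-free minimax excess risk is $(c_\star+o(1))LR/\sqrt n$, where
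$c_\star=\sqrt\sigma/2=0.6445\ldots$ and $\sigma=\sqrt{1\sqrt{2\sqrt{3\cdots}}}=1.6616\ldots$ is Somos' quadratic recurrence constant. Stochastic gradient descent is therefore not asymptotically minimax: it needs $4/\sigma=2.407\ldots$ times as many observations as an optimal rule. The constant is attained by an explicit, though computationally expensive, rule that averages proximal empirical minimizers over subsamples, each one being regularized towards those of its own subsamples. The matching lower bound comes from a noiseless system of linear equations on a weighted hypercube. For convex losses with $\beta$-Lipschitz gradients and a common minimizer, the same arguments give the exact minimax excess risk $(\sigma/8+o(1))\beta R^2/n$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many statistical decisions amount to minimizing the expectation of a random convex function whose distribution is known only through a sample. A planner who wants to place a depot close to future customers, and who only knows where past customers were, faces such a problem: a customer at $z$ contributes the loss $x\mapsto\|x-z\|$, and the aim is to make the mean loss small. Least absolute deviation regression and classification with the hinge loss have the same form. \emph{Stochastic convex optimization} is the model that keeps only what these examples share: the decision lies in a ball of radius $R$, the losses are convex and $L$-Lipschitz, and the dimension is unrestricted.

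The minimax rate in this model is classical. Averaged stochastic gradient descent (SGD) has expected excess risk at most $LR/\sqrt{n+1}$, and no procedure improves on the order $LR/\sqrt n$; see \cite{NY83}, \cite{NJLS09} and \cite{ABRW12}. Much later work asks which other procedures attain this rate. Regularized empirical risk minimization does, by stability \citep{BE02,SSSS10}. Plain empirical risk minimization may need a sample size that grows with the dimension \citep{SSSS10,F16,CLY24}, and full-batch gradient descent can generalize worse than SGD \citep{AKL21}. In models that restrict the learner, even the constant is known. The bound $LR/\sqrt{n+1}$ is exact for methods that use $n$ subgradients \citep{DT16,ZG26}, and $LR\sqrt n$ is the exact minimax regret of the adversarial online game \citep{ABRT08}. Exact worst-case results are also available for SGD on smooth objectives \citep{GS26}.

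None of these exact results applies to a statistician, who sees the sampled losses in full and may process them in any way. The hard instances for subgradient methods are deterministic, so that one fully observed loss reveals the solution. For other criteria, such as the norm of the gradient, full observation is known to change the complexity \citep{FSSSSW19}. For the excess risk it can only change the constant, and whether it does has, to our knowledge, remained unknown. We are aware of no rule with a guaranteed leading constant below one, and of no lower bound for arbitrary rules that matches an upper bound beyond its order. This paper determines the constant.

\subsection{Setting and the nested bagging rule}
\label{sec:setting}

By scaling, we take $L=R=1$. Let $\ball$ be the closed unit ball of $\R^d$, and let $\mathcal F_d$ be the set of convex $1$-Lipschitz functions on $\ball$, with the Borel $\sigma$-field of the uniform norm. For a distribution $P$ on $\mathcal F_d$, let $x_*$ be a minimizer of $x\mapsto\int(f(x)-f(0))P(df)$ over $\ball$. The \emph{excess risk} of $x\in\ball$ is
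\[
\Delta_P(x):=\int\bigl(f(x)-f(x_*)\bigr)P(df).
\]
A \emph{rule} is a measurable, possibly randomized, map $\hat x$ from $n$ independent draws $f_1,\ldots,f_n$ of $P$ to $\ball$. The minimax excess risk and its dimension-free version are
\begin{equation}
\label{eq:minimax}
\risk_{n,d}:=\inf_{\hat x}\sup_P\E[\Delta_P(\hat x)]
\qquad\text{and}\qquad
\risk_n:=\sup_{d\ge1}\risk_{n,d}.
\end{equation}

The optimal rule is built from the numbers
\begin{equation}
\label{eq:sk}
s_k:=\prod_{j=0}^\infty(k+j)^{-2^{-j-1}}\quad(k\ge1),
\qquad
q_k:=\frac{s_1}{2^ks_{k+1}}\quad(k\ge0).
\end{equation}
They satisfy $s_{k+1}=ks_k^2$ and $s_1=1/\sigma$, where $\sigma:=\prod_{k\ge1}k^{2^{-k}}=1.661687\ldots$ is Somos' quadratic recurrence constant \citep[Section~6.10]{Finch03}. Lemma~\ref{lem:constants} constructs a random variable $\zeta$ in $(0,1)$, with distribution function $\Psi$, such that
\begin{equation}
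\label{eq:zeta}
\int_0^1t^{k-1}\Psi(t)\,dt=s_k
\quad\text{and}\quad
\E[1-\zeta^k]=ks_k
\qquad(k\ge1).
\end{equation}
It also shows that, with
\begin{equation}
\label{eq:Zw}
Z(t):=\sum_{k\ge0}q_kt^k
\qquad\text{and}\qquad
w(t):=\frac\sigma2\,\Psi(t)Z(t),
\end{equation}
the function $w$ is a probability density on $(0,1)$.

Fix $m>0$, which plays the role of the sample size, and write $\pi_a(\lambda):=e^{-\lambda}\lambda^a/a!$. For integers $0\le b<a$, define the positive numbers
\begin{equation}
\label{eq:weights}
\begin{split}
\kappa_a&:=\int_0^1\frac{\Psi(t)Z(t)}{t}\,\pi_a(mt)\,dt,\\
\beta_{a,b}&:=\frac1{\kappa_a}\int_0^1\frac{\Psi(t)Z(t)}{t}\,\pi_a(mt)\,
\E\bigl[Z(\zeta t)\zeta^b(1-\zeta)^{a-b}\bigr]\,dt .
\end{split}
\end{equation}
We attach a point $x(A)\in\ball$ to every finite family $A$ of losses, by induction on its size. Let $x(\varnothing):=0$ and, with $\gamma:=\sqrt{\sigma m}$,
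\begin{equation}
\label{eq:recursion}
x(A):=\argmin_{x\in\ball}
\biggl\{\sum_{f\in A}f(x)+\frac\gamma2\sum_{B\subsetneq A}\beta_{|A|,|B|}\,\|x-x(B)\|^2\biggr\}.
\end{equation}
Repeated losses count as distinct members of a family. The objective is strongly convex, so that $x(A)$ is unique, depends continuously on the losses, and does not depend on their order. For a sample $S$, the \emph{nested bagging rule} returns
\begin{equation}
\label{eq:rule}
\hat x(S):=\sum_{A\subseteq S}x(A)\int_0^1w(t)\,t^{|A|}(1-t)^{|S|-|A|}\,dt .
\end{equation}
This is the mean of $x(A)$ when a rate $t$ is drawn from $w$ and each loss is kept in $A$ with probability $t$.

The analysis is exact when the sample size is Poisson. Given $n\ge9$ losses, we therefore take
\[
m=m_n:=n-2\sqrt{n\log n}\ >0,
\]
draw $N\sim\mathrm{Poisson}(m_n)$ independently of the data, and let $\hat x_n:=\hat x(f_1,\ldots,f_N)$ if $N\le n$ and $\hat x_n:=0$ otherwise.\footnote{Since $\Delta_P$ is convex, replacing $\hat x_n$ with its mean over $N$ gives a deterministic rule that is at least as good.}

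\subsection{Contributions}

Our main result (Theorem~\ref{thm:main}) is that
\begin{equation}
\label{eq:intro}
\lim_{n\to\infty}\sqrt n\,\risk_n
=c_\star:=\frac{\sqrt\sigma}{2}=0.64453\ldots,
\end{equation}
and that $\hat x_n$ attains this limit. More precisely,
\[
\frac{c_\star}{\sqrt{n+3/2}}\ \le\ \risk_n\ \le\ \frac{c_\star}{\sqrt n}+O\Bigl(\frac{\sqrt{\log n}}{n}\Bigr).
\]
The upper bound rests on a stability inequality for bagged estimators that is exact at every order of interaction between the observations. The lower bound rests on pairs of problems that produce identical samples. Both arguments are governed by the recurrence $s_{k+1}=ks_k^2$, which is why they meet.

Three further conclusions follow.
\begin{itemize}
\item[(a)] \emph{The least favourable problems are noiseless.} The lower bound uses distances to affine subspaces that have a common point. Allowing noise does not increase the constant. The constant is already reached in any dimension $d_n$ with $\log d_n/\log n\to\infty$.
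\item[(b)] \emph{The price of one subgradient per loss.} The sample size needed for excess risk $\varepsilon$ is asymptotic to $0.4154\ldots/\varepsilon^2$, against $1/\varepsilon^2$ for SGD (Corollary~\ref{co:price}).
\item[(c)] \emph{Smooth losses under interpolation.} If the losses have $1$-Lipschitz gradients and a common minimizer, then the minimax excess risk is asymptotic to $\sigma/(8n)$ (Theorem~\ref{thm:smooth}).
\end{itemize}

Several ingredients are borrowed. Bagging is due to \cite{B96}. That it damps the higher-order terms of a statistic was observed by \cite{BS06} and \cite{FH07}, and its stabilizing effect was quantified by \cite{EEP05} and, in Hilbert spaces, by \cite{SBW24}. Bounding the risk by the effect of adding the test point to the sample is the stability argument of \cite{BE02} and \cite{SSSS10}. We use the Fock space representation of \cite{LP11}, and the construction of $\zeta$ is an instance of the identity of \cite{CR90} for means of Dirichlet distributions. Confining an arbitrary rule to a subspace by orthogonal invariance is a standard device, found for instance in \cite{N92} and \cite{WV05}. The recursion \eqref{eq:recursion}, the sharp inequality of Proposition~\ref{prop:stability} and the hypercube construction are, as far as we know, new.

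\subsection{Organization}

Section~\ref{sec:upper} bounds the risk of the nested bagging rule. Section~\ref{sec:lower} gives the lower bound and the minimax theorem. Section~\ref{sec:onepass} compares the result with subgradient methods, Section~\ref{sec:smooth} treats smooth losses, and Section~\ref{sec:conclu} lists some open questions. Appendix~\ref{app:aux} contains auxiliary results, and Appendices~\ref{app:upper}--\ref{app:rest} contain the proofs.

\section{The excess risk of nested bagging}
\label{sec:upper}

The following bound holds in every dimension.

\begin{thm}
\label{thm:upper}
Let $d\ge1$ and let $P$ be a distribution on $\mathcal F_d$.
(i) For any $m>0$, if $S$ consists of a $\mathrm{Poisson}(m)$ number of independent draws of $P$, then
\[
\E[\Delta_P(\hat x(S))]\le\frac{c_\star}{\sqrt m}.
\]
(ii) For any $n\ge9$, we have $\E[\Delta_P(\hat x_n)]\le c_\star/\sqrt{m_n}+n^{-2}$.
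\end{thm}

To describe the argument, give each member of the Poisson sample an independent uniform mark in $(0,1)$. Let $\eta_t$ be the family of losses whose mark is at most $t$, with the marks erased. Then $\eta_t$ is a Poisson process with intensity $mtP$, and $\eta_1=S$. Let $f\sim P$ be a test loss. Throughout, the marked sample, $f$ and $\zeta$ are independent, and $A+f$ denotes the family $A$ with $f$ added. We compare
\begin{equation}
\label{eq:xy}
\hat x=\int_0^1w(t)\,\E[x(\eta_t)\mid\eta_1]\,dt
\quad\text{with}\quad
\hat y:=\int_0^1w(t)\,\E[x(\eta_t+f)\mid\eta_1,f]\,dt .
\end{equation}
The first point is the output \eqref{eq:rule}. The second is an average of points that have all been trained on $f$, so that $f(\hat y)$ is controlled by training losses. The remaining error is at most $\|\hat y-\hat x\|$. The next result bounds this distance for an arbitrary base estimator.

\begin{prop}
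\label{prop:stability}
Let $P$ be a probability measure on any measurable space. Let $A\mapsto x(A)$ be any measurable map from finite families to $\ball$ with $x(\varnothing)=0$, and define $\hat x$ and $\hat y$ by \eqref{eq:xy}. Then, for any $x_*\in\ball$,
\begin{equation}
\label{eq:stability}
\E\|\hat y-\hat x\|^2\le\frac{\sigma}{4m}\,(1-2\sigma\Gamma),
\end{equation}
where
\begin{equation}
\label{eq:Gamma}
\Gamma:=\int_0^1\frac{\Psi(t)Z(t)}{t}\,
\E\Bigl[Z(\zeta t)\bigl\langle x_*-x(\eta_t),\,x(\eta_t)-x(\eta_{\zeta t})\bigr\rangle\Bigr]\,dt .
\end{equation}
\end{prop}

The reason for such a bound is that an estimator can be sensitive to one observation in two ways. Sensitivity through low-order interactions produces variance, and the ball leaves little room for variance. Sensitivity through high-order interactions produces little variance, but subsampling at rate $t$ multiplies the $k$th-order kernel by $t^k$. The two identities in \eqref{eq:zeta} balance these effects for all $k$ at once.

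The quantity $\Gamma$ is positive when passing from a subsample to a larger one moves the estimate towards $x_*$ without overshooting. The weights \eqref{eq:weights} are chosen so that the optimality condition in \eqref{eq:recursion} bounds the excess training loss by a multiple of this very quantity:
\[
\E[f(\hat y)-f(x_*)]\le\frac{\sigma\gamma}{2m}\,\Gamma .
\]
A large training loss is thus offset by greater stability. For $\gamma=\sqrt{\sigma m}$, the two contributions of $\Gamma$ cancel and leave $c_\star/\sqrt m$.

\section{The matching lower bound and asymptotic minimax optimality}
\label{sec:lower}

Fix integers $M>n\ge1$ and $K\ge1$, and let $d\ge\sum_{k=0}^K\binom Mk$. Choose orthonormal vectors $\delta_B$ in $\R^d$, indexed by the sets $B\subseteq\{1,\ldots,M\}$ with $|B|\le K$. We think of these sets as vertices of a hypercube, and give a vertex of size $k$ the weight
\[
J_k:=\frac{k!\,q_k}{n^k}.
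\]
To the edge joining $B$ and $B\cup\{i\}$, where $i\notin B$ and $b:=|B|<K$, we attach the unit vector
\begin{equation}
\label{eq:edge}
e_{B,i}:=\frac{\sqrt{J_{b+1}}\,\delta_B-\sqrt{J_b}\,\delta_{B\cup\{i\}}}{\sqrt{J_b+J_{b+1}}}.
\end{equation}
For fixed $i$, these vectors are orthonormal. Let $\Pi_i$ be the orthogonal projection onto their span, and set
\[
g_i(x):=\|\Pi_i(x-\delta_\varnothing)\|,\qquad i=1,\ldots,M.
\]
Each $g_i$ is convex and $1$-Lipschitz, and vanishes at $\delta_\varnothing$. Finally, let $\varphi:[0,\infty)\to[0,\infty)$ be convex and nondecreasing, with $\varphi(0)=0$. For an orthogonal matrix $O$, let $P_O$ be the distribution of the loss $x\mapsto\varphi(g_I(O^\top x))$, with $I$ uniform on $\{1,\ldots,M\}$.

\begin{prop}
\label{prop:lower}
Let $\epsilon_K:=2\sqrt{q_K}$ if $K\le n$, and $\epsilon_K:=0$ otherwise. Then every rule $\hat x$ based on $n$ observations satisfies
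\[
\sup_O\E\bigl[\Delta_{P_O}(\hat x)\bigr]
\ \ge\
\Bigl(1-\frac nM\Bigr)\,
\varphi\biggl(\frac{(1-\epsilon_K)_+\,c_\star}{\sqrt{n+3/2}}\biggr).
\]
\end{prop}

The sampled directions span a subcube at the origin. The observed losses determine the component of the solution along the edges of that subcube. They do not determine the sign of its component along the one remaining direction of the subcube, so that the rule is left with a residual of fixed total mass, which it can only distribute among the vertices. A fresh direction then tests the residual at every vertex of the subcube.

This also shows where the constant comes from. With arbitrary positive numbers $q_k$ in the weights, and $q_0=1$, the proof gives a bound whose inverse square is at most
\[
\sum_{k\ge0}q_k+n\sum_{k\ge1}\frac{q_{k-1}^2}{k\,q_k}.
\]
Minimizing the second sum one ratio $\rho=q_k/q_{k-1}$ at a time leads to the recursion
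\[
S_k=\min_{\rho>0}\Bigl\{\frac1{k\rho}+\rho S_{k+1}\Bigr\}=2\sqrt{S_{k+1}/k},
\]
which is solved by $S_k=4s_k$. In particular, $S_1=4/\sigma=c_\star^{-2}$. This calculation only motivates the choice \eqref{eq:sk} and is not used in the proofs.

Theorem~\ref{thm:upper} and Proposition~\ref{prop:lower} together give the main result.

\begin{thm}
\label{thm:main}
We have $\risk_n\ge c_\star/\sqrt{n+3/2}$ for every $n\ge1$, and $\risk_n\le c_\star/\sqrt{m_n}+n^{-2}$ for every $n\ge9$. Consequently,
\[
\lim_{n\to\infty}\sqrt n\,\risk_n=c_\star,
\]
and the nested bagging rule is asymptotically minimax. Moreover, $\sqrt n\,\risk_{n,d_n}\to c_\star$ whenever $\log d_n/\log n\to\infty$.
\end{thm}

\section{One-pass methods: the price of a single subgradient}
\label{sec:onepass}

Call a procedure a \emph{one-pass subgradient method} if it receives, for each loss in turn, one subgradient of norm at most one at a point of its choice, and if its query points and its output lie in the span of the subgradients already received. When there are several subgradients, it has no control over which one it gets. Averaged projected SGD started at zero is such a method. The dimension-free minimax excess risk within this class is exactly $1/\sqrt{n+1}$. This is known (see \citealp{DT16}, for the lower bound), and we recall the short argument in Appendix~\ref{app:rest}.

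Let $n_\star(\varepsilon):=\min\{n:\risk_n\le\varepsilon\}$, and let $n_1(\varepsilon)$ be the corresponding sample size for one-pass subgradient methods.

\begin{co}
\label{co:price}
As $\varepsilon\to0$,
\[
\varepsilon^2n_\star(\varepsilon)\to\frac\sigma4=0.41542\ldots
\qquad\text{and}\qquad
\frac{n_1(\varepsilon)}{n_\star(\varepsilon)}\to\frac4\sigma=2.4071\ldots
\]
\end{co}

An optimal rule thus matches the worst-case guarantee of SGD with less than $42\%$ of the data, once the sample is large. The comparison concerns information only, since \eqref{eq:rule} involves one convex program for each subsample.

\section{Smooth losses in the interpolation regime}
\label{sec:smooth}

Suppose now that the losses are convex functions on $\R^d$ with $1$-Lipschitz gradients, and that some $x_*\in\ball$ is a global minimizer of $P$-almost every loss. Consistent linear systems with squared loss are the basic example. The minimax rate is then $1/n$ \citep{SST10}, and the usual analysis of averaged SGD gives the leading constant $1/2$. Let $\risk_n^{\rm int}$ be defined as in \eqref{eq:minimax}, for this class of distributions.

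Here we use the limit of \eqref{eq:recursion} as $\gamma\to0$, namely
\begin{equation}
\label{eq:recursion0}
x(A):=\argmin_{x\in C(A)}\sum_{B\subsetneq A}\beta_{|A|,|B|}\|x-x(B)\|^2,
\qquad
C(A):=\argmin_{x\in\ball}\sum_{f\in A}f(x).
\end{equation}
In other words, $x(A)$ is the projection, onto the empirical minimizers, of a weighted mean of the points $x(B)$. The rest of the rule is unchanged.

\begin{thm}
\label{thm:smooth}
For every $n\ge9$,
\[
\frac{\sigma}{8n+12}\ \le\ \risk_n^{\rm int}\ \le\ \frac{\sigma}{8m_n}+\frac1{2n^2},
\]
and the upper bound is achieved by the rule just described. In particular, $n\,\risk_n^{\rm int}\to\sigma/8=0.20771\ldots$ The lower bound holds even if all losses are quadratic.
\end{thm}

\section{Wrap-up and directions for further work}
\label{sec:conclu}

The dimension-free sample complexity of Lipschitz stochastic convex optimization is $(\sigma/4+o(1))(LR/\varepsilon)^2$. It is smaller than the subgradient complexity by a fixed factor, and the hardest problems are noiseless linear systems.

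Several questions are left open. The first is computational: can $c_\star$ be approached in time polynomial in $n$ and $d$? The second concerns dimension. Our construction reaches the constant when $d$ grows faster than any power of $n$, and we do not know the constant when $d$ is fixed or proportional to $n$. Finally, our results concern the expected excess risk. The exact constants for its quantiles, for strongly convex losses, and for losses that depend on $x$ through a single linear form remain to be found.

\appendix

\section{Auxiliary results}
\label{app:aux}

\subsection{The constants}

\begin{lem}
\label{lem:constants}
(i) We have $s_1=1/\sigma$ and, for $k\ge1$, $s_{k+1}=ks_k^2$ and $s_k\ge1/(k+1)$.

\noindent(ii) There is a random variable $\zeta$ with values in $(0,1)$ that satisfies \eqref{eq:zeta}.

\noindent(iii) We have $q_0=1$, $q_{k-1}=2ks_kq_k$ for $k\ge1$, and $q_k\le(k+2)2^{-k}/\sigma$. The series $Z$ has radius of convergence at least $2$, and
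\begin{equation}
\label{eq:sums}
Z(1)\le\frac6\sigma,
\qquad
\int_0^1\Psi(t)Z(t)\,dt=\sum_{k\ge0}q_ks_{k+1}=\frac2\sigma .
\end{equation}
Moreover, for $t\in[0,1]$,
\begin{equation}
\label{eq:Zeq}
\E[Z(\zeta t)]=\Bigl(1-\frac t2\Bigr)Z(t).
\end{equation}
\end{lem}

\begin{proof}
(i) The value of $s_1$ is the definition of $\sigma$. Squaring the product in \eqref{eq:sk} and removing the factor $j=0$ gives $s_k^2=k^{-1}s_{k+1}$. The weights $2^{-j-1}$, $j\ge0$, form a probability distribution with mean one, so that the inequality between the geometric and arithmetic means gives $1/s_k\le k+1$.

(ii) Let $G_0,G_1,\ldots$ be independent gamma variables with unit scale and shapes $2^{-j-1}$. Their sum $G$ is standard exponential. By the beta--gamma independence property, $G$ is independent of $(G_j/G)_{j\ge0}$, hence of $\Lambda:=\sum_jjG_j/G$. Almost surely, $0<\Lambda<\infty$. Computing $\E[e^{-G\Lambda/k}]$ first by conditioning on $\Lambda$, then from the independence of the $G_j$, we get
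\[
\E\Bigl[\frac{k}{k+\Lambda}\Bigr]
=\prod_{j\ge0}\Bigl(1+\frac jk\Bigr)^{-2^{-j-1}}=ks_k .
\]
Put $\zeta:=e^{-G/\Lambda}$. Then $\Psi(t)=\E[t^\Lambda]$, so that $\int_0^1t^{k-1}\Psi(t)\,dt=\E[1/(k+\Lambda)]=s_k$. Also, $\E[\zeta^k]=\E[\Lambda/(k+\Lambda)]=1-ks_k$.

(iii) By (i), $q_{k-1}/q_k=2s_{k+1}/s_k=2ks_k$ and $q_k\le(k+2)2^{-k}s_1$. The latter bound gives the radius of convergence and $Z(1)\le6s_1$. Since $q_ks_{k+1}=2^{-k}s_1$, the first identity in \eqref{eq:zeta} completes the proof of \eqref{eq:sums}. The second identity in \eqref{eq:zeta} gives
\[
Z(t)-\E[Z(\zeta t)]=\sum_{k\ge1}ks_kq_kt^k=\frac12\sum_{k\ge1}q_{k-1}t^k=\frac t2Z(t).\qedhere
\]
\end{proof}

\subsection{Two facts on Poisson processes}

Let $\eta$ be a Poisson process with finite intensity measure $\lambda$ on an arbitrary measurable space. For a function $h$ of finite families, write $D_fh(A):=h(A+f)-h(A)$ and $D^k_{f_1,\ldots,f_k}:=D_{f_1}\cdots D_{f_k}$. The \emph{Fock space isometry} (\citealp{LP11}; \citealp[Chapter~18]{LP18}) states that, for bounded measurable $h$,
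\begin{equation}
\label{eq:fock}
\E\|h(\eta)\|^2=\sum_{k\ge0}\frac1{k!}\int\bigl\|\E[D^k_{f_1,\ldots,f_k}h(\eta)]\bigr\|^2\,\lambda(df_1)\cdots\lambda(df_k),
\end{equation}
where the term $k=0$ is $\|\E h(\eta)\|^2$. It extends from real to $\R^d$-valued $h$ by summing over coordinates. The \emph{Mecke equation} \citep[Theorem~4.1]{LP18} states that, for bounded measurable $H$,
\begin{equation}
\label{eq:mecke}
\E\Bigl[\sum_{f\in\eta}H(f,\eta)\Bigr]=\int\E[H(f,\eta+f)]\,\lambda(df).
\end{equation}

\section{Proofs for Section~\ref{sec:upper}}
\label{app:upper}

Proposition~\ref{prop:stability} follows from two lemmas. The first is a Poincar\'e-type inequality, and the second evaluates its right-hand side.

\begin{lem}
\label{lem:poincare}
Let $(t,A)\mapsto\xi_t(A)\in\R^d$ be bounded and measurable, and let
\[
X:=\int_0^1\Psi(t)\,\E[D_f\xi_t(\eta_t)\mid\eta_1,f]\,dt .
\]
Then
\begin{equation}
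\label{eq:poincare}
m\,\E\|X\|^2\le\int_0^1\frac{\Psi(t)}{t}\,\E\bigl\|\xi_t(\eta_t)-\xi_{\zeta t}(\eta_{\zeta t})\bigr\|^2\,dt .
\end{equation}
\end{lem}

\begin{proof}
Write
\[
T_k^t(f_1,\ldots,f_k):=\E[D^k_{f_1,\ldots,f_k}\xi_t(\eta_t)]
\qquad\text{and}\qquad
b_k(t):=\int\|T_k^t\|^2\,dP^{\otimes k}.
\]

\emph{Step 1: the left-hand side.} Let $A^{(t)}$ be obtained from $A$ by keeping each member independently with probability $t$. Given $\eta_1$, the family $\eta_t$ is distributed as $\eta_1^{(t)}$. Hence $X=h_f(\eta_1)$, with
\[
h_f(A):=\int_0^1\Psi(t)\,\E[(D_f\xi_t)(A^{(t)})]\,dt .
\]
A point added to $A$ is kept with probability $t$. So, for any bounded $g$, applying $D_{f'}$ to the function $A\mapsto\E[g(A^{(t)})]$ gives $t\,\E[(D_{f'}g)(A^{(t)})]$. Iterating, we obtain, for $k\ge1$,
\[
\E[D^{k-1}_{f_1,\ldots,f_{k-1}}h_f(\eta_1)]
=\int_0^1\Psi(t)\,t^{k-1}\,T_k^t(f_1,\ldots,f_{k-1},f)\,dt .
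\]
By the Cauchy--Schwarz inequality and \eqref{eq:zeta}, the squared norm of this vector is at most $s_k\int_0^1\Psi(t)t^{k-1}\|T_k^t\|^2dt$. Apply \eqref{eq:fock} to $h_f$ and integrate over $f$. This yields
\begin{equation}
\label{eq:step1}
\begin{split}
m\,\E\|X\|^2
&\le\sum_{k\ge1}\frac{m^ks_k}{(k-1)!}\int_0^1\Psi(t)t^{k-1}b_k(t)\,dt\\
&=\int_0^1\frac{\Psi(t)}t\sum_{k\ge1}ks_k\,\frac{(mt)^k}{k!}\,b_k(t)\,dt .
\end{split}
\end{equation}

\emph{Step 2: the right-hand side.} Fix $t,u\in(0,1)$. The process $\eta_t$ is the superposition of $\eta_{ut}$ and an independent Poisson process $\eta'$. Thus $\E[\xi_t(\eta_t)\mid\eta_{ut}]=g(\eta_{ut})$, where $g(A):=\E[\xi_t(A+\eta')]$, and $\E[D^kg(\eta_{ut})]=T_k^t$. By \eqref{eq:fock},
\[
\E\|\xi_t(\eta_t)\|^2=\sum_{k\ge0}\frac{(mt)^k}{k!}b_k(t),
\qquad
\E\|g(\eta_{ut})\|^2=\sum_{k\ge0}\frac{(mut)^k}{k!}b_k(t).
\]
Since conditional expectation is an orthogonal projection,
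\[
\sum_{k\ge1}(1-u^k)\frac{(mt)^k}{k!}b_k(t)
=\E\|\xi_t(\eta_t)-g(\eta_{ut})\|^2
\le\E\|\xi_t(\eta_t)-\xi_{ut}(\eta_{ut})\|^2 .
\]
Average over $u=\zeta$. By \eqref{eq:zeta}, the factor $1-u^k$ becomes $ks_k$, and \eqref{eq:step1} gives the result.
\end{proof}

\begin{lem}
\label{lem:energy}
In the setting of Proposition~\ref{prop:stability}, let $\xi_t(A):=Z(t)(x_*-x(A))$. Then the right-hand side of \eqref{eq:poincare} equals $\|x_*\|^2/\sigma-2\Gamma$.
\end{lem}

\begin{proof}
The integral defining $\Gamma$ converges absolutely, because the inner product in \eqref{eq:Gamma} is bounded by $4$ and vanishes unless $\eta_t\ne\varnothing$, an event of probability at most $mt$.

Let $r_t:=x_*-x(\eta_t)$ and $U(t):=Z(t)^2\,\E\|r_t\|^2$. We have $\E\|r_t\|^2=\sum_a\pi_a(mt)v_a$ for some numbers $v_a\in[0,4]$, which is an entire function of $t$. Hence $U(t)=\sum_{k\ge0}u_kt^k$ with radius of convergence at least $2$, and $u_0=\|x_*\|^2$.

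For $s\le t$, we have $\langle r_t,r_s\rangle=\|r_t\|^2+\langle r_t,x(\eta_t)-x(\eta_s)\rangle$, so that
\begin{align*}
\E\|Z(t)r_t-Z(s)r_s\|^2
&=U(t)+U(s)-2\,\frac{Z(s)}{Z(t)}\,U(t)\\
&\quad-2Z(t)Z(s)\,\E\langle r_t,x(\eta_t)-x(\eta_s)\rangle .
\end{align*}
Take $s=\zeta t$, average over $\zeta$, and integrate against $\Psi(t)/t$. The last term contributes $-2\Gamma$. By \eqref{eq:Zeq}, the first three terms average to
\[
tU(t)-\bigl(U(t)-\E[U(\zeta t)]\bigr)
=\sum_{k\ge0}u_kt^{k+1}-\sum_{k\ge1}u_k\,ks_k\,t^k .
\]
Both series converge absolutely on $[0,1]$ and can be integrated term by term. By \eqref{eq:zeta}, their contribution is
\[
\sum_{k\ge0}u_ks_{k+1}-\sum_{k\ge1}u_k\,ks_k^2=u_0s_1=\frac{\|x_*\|^2}{\sigma},
\]
where we used $ks_k^2=s_{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
With $\xi_t$ as in Lemma~\ref{lem:energy}, we have $D_f\xi_t=-Z(t)D_fx$. By \eqref{eq:Zw} and \eqref{eq:xy}, it follows that $\hat y-\hat x=-\frac\sigma2X$. Lemmas~\ref{lem:poincare} and~\ref{lem:energy} then give
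\[
\E\|\hat y-\hat x\|^2\le\frac{\sigma^2}{4m}\Bigl(\frac1\sigma-2\Gamma\Bigr),
\]
which is \eqref{eq:stability}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
(i) Since $f$ is independent of the sample and is $1$-Lipschitz,
\begin{equation}
\label{eq:split}
\E[\Delta_P(\hat x)]=\E[f(\hat x)-f(x_*)]\le\E\|\hat y-\hat x\|+\E[f(\hat y)-f(x_*)].
\end{equation}

\emph{Step 1: reduction to the training loss.} By Jensen's inequality, then \eqref{eq:mecke} applied to $\eta_t$,
\begin{align*}
\E[f(\hat y)-f(x_*)]
&\le\int_0^1w(t)\,\E[f(x(\eta_t+f))-f(x_*)]\,dt\\
&=\int_0^1\frac{w(t)}{mt}\,\E\Bigl[\sum_{g\in\eta_t}\bigl(g(x(\eta_t))-g(x_*)\bigr)\Bigr]dt .
\end{align*}
Let $A_a$ be a family of $a$ independent draws of $P$. Conditioning on the size of $\eta_t$ and using \eqref{eq:weights}, we obtain
\begin{equation}
\label{eq:train}
\E[f(\hat y)-f(x_*)]\le\frac{\sigma}{2m}\sum_{a\ge1}\kappa_a\,
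\E\Bigl[\sum_{g\in A_a}\bigl(g(x(A_a))-g(x_*)\bigr)\Bigr].
\end{equation}
The series converges absolutely, since $\sum_aa\kappa_a=2m/\sigma$.

\emph{Step 2: the optimality condition.} Given $\zeta$ and $\eta_t=A$, the process $\eta_{\zeta t}$ equals a given subfamily $B$ with probability $\zeta^{|B|}(1-\zeta)^{|A|-|B|}$. The subfamily $B=A$ contributes nothing to \eqref{eq:Gamma}. Therefore,
\begin{equation}
\label{eq:Gammasum}
\Gamma=\sum_{a\ge1}\kappa_a\,\E\Bigl[\sum_{B\subsetneq A_a}\beta_{a,|B|}\,
\bigl\langle x_*-x(A_a),\,x(A_a)-x(B)\bigr\rangle\Bigr].
\end{equation}
The first-order condition for \eqref{eq:recursion}, in the direction of $x_*\in\ball$, reads
\[
\sum_{g\in A}\bigl(g(x(A))-g(x_*)\bigr)
\le\gamma\sum_{B\subsetneq A}\beta_{|A|,|B|}\,\langle x_*-x(A),\,x(A)-x(B)\rangle .
\]
Inserting this in \eqref{eq:train} and recalling that $\gamma=\sqrt{\sigma m}$, we get
\[
\E[f(\hat y)-f(x_*)]\le\frac{\sigma\gamma}{2m}\,\Gamma=\frac{c_\star}{\sqrt m}\,\sigma\Gamma .
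\]

\emph{Step 3: conclusion.} Proposition~\ref{prop:stability} shows that $2\sigma\Gamma\le1$ and, with \eqref{eq:split}, that
\[
\E[\Delta_P(\hat x)]\le\frac{c_\star}{\sqrt m}\Bigl(\sqrt{1-2\sigma\Gamma}+\sigma\Gamma\Bigr)\le\frac{c_\star}{\sqrt m},
\]
because $\sqrt{1-2v}\le1-v$ for every $v\le\frac12$.

(ii) Extend the sample to an infinite independent sequence. On $\{N\le n\}$, the point $\hat x_n$ is the one considered in (i). Since $\Delta_P\ge0$ and $\Delta_P(0)\le1$,
\[
\E[\Delta_P(\hat x_n)]\le\frac{c_\star}{\sqrt{m_n}}+\mathbb P[N>n].
\]
The Chernoff bound and the inequality $-\log(1-v)\ge v+v^2/2$, $0\le v<1$, give
\begin{equation}
\label{eq:chernoff}
\mathbb P[N>n]\le e^{-n\log(n/m_n)+n-m_n}\le e^{-(n-m_n)^2/(2n)}=n^{-2},
\end{equation}
which completes the proof.
\end{proof}

\section{Proofs for Section~\ref{sec:lower}}
\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
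Let $\bar g:=M^{-1}\sum_{i=1}^M\varphi\circ g_i$. This function is convex, nonnegative, and zero at $\delta_\varnothing$, so that $\Delta_{P_O}(x)=\bar g(O^\top x)$. It suffices to bound the average risk when $O$ is drawn from the Haar measure on the orthogonal group. We condition on the sampled indices and on the internal randomization of the rule, which are independent of $O$. Let $\mathcal I$ be the set of sampled indices, so that $|\mathcal I|\le n$.

\emph{Step 1: a reflection that preserves the sample.} Define
\[
V:=\mathrm{span}\{\delta_B:B\subseteq\mathcal I,\ |B|\le K\},
\qquad
\theta:=\sum_{B\subseteq\mathcal I,\ |B|\le K}\sqrt{J_{|B|}}\,\delta_B,
\]
and $W:=V\cap\theta^\perp$. Fix $i\in\mathcal I$. If $\delta_B\in V$, then $\Pi_i\delta_B$ is either zero or a multiple of $e_{B\setminus\{i\},i}$. By \eqref{eq:edge}, this vector lies in $V$ and is orthogonal to $\theta$. Hence $\Pi_iV\subseteq W$. In particular, $W$ is invariant under the self-adjoint map $\Pi_i$ and contains $\Pi_i\delta_\varnothing$.

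Let $Q$ be the orthogonal projection of $\R^d$ onto $W$, and let $T:=2Q-\mathrm{Id}$. Then $T$ is orthogonal and symmetric, commutes with $\Pi_i$, and fixes $\Pi_i\delta_\varnothing$. It follows that $\Pi_i(Tx-\delta_\varnothing)=T\Pi_i(x-\delta_\varnothing)$, that is,
\[
g_i(Tx)=g_i(x)\qquad\text{for all }x\in\R^d\text{ and }i\in\mathcal I.
\]

\emph{Step 2: reduction to $W$.} By Step~1, the matrices $O$ and $OT$ produce the same observed losses, hence the same output $\hat x$. They also have the same distribution. Therefore, $\E[\bar g(O^\top\hat x)]=\E[\bar g(TO^\top\hat x)]$, and convexity gives
\begin{equation}
\label{eq:reduce}
\E[\bar g(O^\top\hat x)]\ge\E[\bar g(QO^\top\hat x)]\ge\inf_{x\in W\cap\ball}\bar g(x).
\end{equation}

\emph{Step 3: the loss in a fresh direction.} Fix $x\in W\cap\ball$, and write $r:=\delta_\varnothing-x=\sum_Br_B\delta_B\in V$. Then $\|r\|\le2$ and $\langle r,\theta\rangle=\sqrt{J_0}=1$. Note that
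\begin{equation}
\label{eq:count}
\binom{|\mathcal I|}{k}J_k\le q_k\qquad(k\ge0).
\end{equation}
By the Cauchy--Schwarz inequality, the sets of size $K$ contribute at most $2\sqrt{q_K}$ to $\langle r,\theta\rangle$, and there are no such sets if $K>n$. Thus, with all sums below running over $B\subseteq\mathcal I$ with $b:=|B|<K$,
\[
\sum_B\sqrt{J_b}\,r_B\ge1-\epsilon_K .
\]
If $i\notin\mathcal I$, then $r$ has no component at any vertex containing $i$, so that
\[
g_i(x)^2=\|\Pi_ir\|^2=\sum_B\frac{J_{b+1}}{J_b+J_{b+1}}\,r_B^2 .
\]
A second application of the Cauchy--Schwarz inequality yields
\[
(1-\epsilon_K)_+^2\le g_i(x)^2\sum_BJ_b\Bigl(1+\frac{J_b}{J_{b+1}}\Bigr).
\]
By Lemma~\ref{lem:constants}(iii), $J_k/J_{k+1}=nq_k/((k+1)q_{k+1})=2ns_{k+1}$. Using \eqref{eq:count} and \eqref{eq:sums}, we can bound the last sum by
\[
\sum_{k\ge0}q_k(1+2ns_{k+1})\le\frac{6+4n}{\sigma}=\frac{n+3/2}{c_\star^2}.
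\]
Hence $g_i(x)\ge(1-\epsilon_K)_+c_\star/\sqrt{n+3/2}$ for each of the at least $M-n$ indices outside $\mathcal I$. Since $\varphi$ is nonnegative and nondecreasing, the result follows from \eqref{eq:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:upper}(ii). For the lower bound, apply Proposition~\ref{prop:lower} with $\varphi(v)=v$, for which the losses belong to $\mathcal F_d$. Take $K=n+1$ and let $M\to\infty$. The limit follows because $m_n/n\to1$.

Now assume that $\log d_n/\log n\to\infty$. Fix $K$ and take $M=n^2$. For $n$ large, $d_n\ge(M+1)^K\ge\sum_{k\le K}\binom Mk$, so that Proposition~\ref{prop:lower} gives
\[
\liminf_{n\to\infty}\sqrt n\,\risk_{n,d_n}\ge(1-2\sqrt{q_K})\,c_\star .
\]
Since $q_K\to0$ as $K\to\infty$, and since $\risk_{n,d_n}\le\risk_n$, the last claim follows.
\end{proof}

\section{Proofs for Sections~\ref{sec:onepass} and~\ref{sec:smooth}}
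\label{app:rest}

\begin{proof}[Proof of Corollary~\ref{co:price}]
The first limit follows from Theorem~\ref{thm:main}. For the second, it is enough to check that the minimax excess risk of one-pass subgradient methods is $1/\sqrt{n+1}$.

Let $h:=1/\sqrt{n+1}$ and $x_0:=0$. Let $x_i$ be the projection of $x_{i-1}-hv_i$ onto $\ball$, where $v_i$ is the subgradient of $f_i$ received at $x_{i-1}$. Introduce an additional independent loss $f_{n+1}$ for the analysis only. Summing the inequalities $\|x_i-x_*\|^2\le\|x_{i-1}-x_*\|^2-2h\langle v_i,x_{i-1}-x_*\rangle+h^2$ gives
\[
\sum_{i=1}^{n+1}\bigl(f_i(x_{i-1})-f_i(x_*)\bigr)\le\frac1{2h}+\frac{(n+1)h}{2}=\sqrt{n+1}.
\]
Taking expectations and using convexity, we see that the mean of $x_0,\ldots,x_n$ has expected excess risk at most $1/\sqrt{n+1}$.

Conversely, let $d=n+1$ and let $P$ be the point mass at the function that returns the largest coordinate of $x$. Its minimum over $\ball$ is $-1/\sqrt{n+1}$. At each query, return the basis vector of the first maximal coordinate. By induction, the first $k$ subgradients lie in the span of the first $k$ basis vectors. The last coordinate of the output is then zero, so that its loss is nonnegative.
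\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
For the lower bound, apply Proposition~\ref{prop:lower} with $\varphi(v)=v^2/2$, $K=n+1$ and $M\to\infty$. The losses are quadratic, have $1$-Lipschitz gradients, and are all minimized at $O\delta_\varnothing$. The resulting bound is $c_\star^2/(2n+3)=\sigma/(8n+12)$.

For the upper bound, consider first a $\mathrm{Poisson}(m)$ sample. The map \eqref{eq:recursion0} is measurable by induction on $|A|$, since $x(A)$ is the limit as $\gamma\to0$ of the minimizers in \eqref{eq:recursion}, with the points $x(B)$ held fixed. For a family $A$ of draws of $P$, the set $C(A)$ almost surely contains $x_*$ and consists of common global minimizers of the members of $A$. The first-order condition for \eqref{eq:recursion0} therefore gives
\[
\sum_{B\subsetneq A}\beta_{|A|,|B|}\,\langle x_*-x(A),\,x(A)-x(B)\rangle\ge0 .
\]
The identity \eqref{eq:Gammasum} holds for any base estimator, so that $\Gamma\ge0$. Moreover, the point $\hat y$ in \eqref{eq:xy} is an average of global minimizers of $f$, hence is itself one. By smoothness and Proposition~\ref{prop:stability},
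\[
\E[f(\hat x)-f(x_*)]=\E[f(\hat x)-f(\hat y)]\le\frac12\,\E\|\hat x-\hat y\|^2\le\frac{\sigma}{8m}.
\]
Finally, $\Delta_P(0)\le\frac12\|x_*\|^2\le\frac12$, so that passing to a sample of size $n$ costs at most $1/(2n^2)$, by \eqref{eq:chernoff}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abernethy et~al.(2008)]{ABRT08}
Abernethy, J., Bartlett, P.~L., Rakhlin, A. and Tewari, A. (2008). Optimal strategies and minimax lower bounds for online convex games. In \emph{Conference on Learning Theory}.

\bibitem[Agarwal et~al.(2012)]{ABRW12}
Agarwal, A., Bartlett, P.~L., Ravikumar, P. and Wainwright, M.~J. (2012). Information-theoretic lower bounds on the oracle complexity of stochastic convex optimization. \emph{IEEE Trans. Inform. Theory} 58, 3235--3249.

\bibitem[Amir et~al.(2021)]{AKL21}
Amir, I., Koren, T. and Livni, R. (2021). SGD generalizes better than GD (and regularization doesn't help). In \emph{Conference on Learning Theory}.

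\bibitem[Bousquet and Elisseeff(2002)]{BE02}
Bousquet, O. and Elisseeff, A. (2002). Stability and generalization. \emph{J. Mach. Learn. Res.} 2, 499--526.

\bibitem[Breiman(1996)]{B96}
Breiman, L. (1996). Bagging predictors. \emph{Machine Learning} 24, 123--140.

\bibitem[Buja and Stuetzle(2006)]{BS06}
Buja, A. and Stuetzle, W. (2006). Observations on bagging. \emph{Statist. Sinica} 16, 323--351.

\bibitem[Carmon et~al.(2024)]{CLY24}
Carmon, D., Livni, R. and Yehudayoff, A. (2024). The sample complexity of ERMs in stochastic convex optimization. In \emph{International Conference on Artificial Intelligence and Statistics}.

\bibitem[Cifarelli and Regazzini(1990)]{CR90}
Cifarelli, D.~M. and Regazzini, E. (1990). Distribution functions of means of a Dirichlet process. \emph{Ann. Statist.} 18, 429--442.

\bibitem[Drori and Teboulle(2016)]{DT16}
Drori, Y. and Teboulle, M. (2016). An optimal variant of Kelley's cutting-plane method. \emph{Math. Program.} 160, 321--351.

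\bibitem[Elisseeff et~al.(2005)]{EEP05}
Elisseeff, A., Evgeniou, T. and Pontil, M. (2005). Stability of randomized learning algorithms. \emph{J. Mach. Learn. Res.} 6, 55--79.

\bibitem[Feldman(2016)]{F16}
Feldman, V. (2016). Generalization of ERM in stochastic convex optimization: the dimension strikes back. In \emph{Advances in Neural Information Processing Systems}.

\bibitem[Finch(2003)]{Finch03}
Finch, S.~R. (2003). \emph{Mathematical Constants}. Cambridge University Press.

\bibitem[Foster et~al.(2019)]{FSSSSW19}
Foster, D.~J., Sekhari, A., Shamir, O., Srebro, N., Sridharan, K. and Woodworth, B. (2019). The complexity of making the gradient small in stochastic convex optimization. In \emph{Conference on Learning Theory}.

\bibitem[Friedman and Hall(2007)]{FH07}
Friedman, J.~H. and Hall, P. (2007). On bagging and nonlinear estimation. \emph{J. Statist. Plann. Inference} 137, 669--683.

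\bibitem[Grimmer and Shen(2026)]{GS26}
Grimmer, B. and Shen, Q. (2026). Exact theory and optimal stepsizes for stochastic gradient descent in smooth convex minimization. arXiv:2610.42048.

\bibitem[Last and Penrose(2011)]{LP11}
Last, G. and Penrose, M.~D. (2011). Poisson process Fock space representation, chaos expansion and covariance inequalities. \emph{Probab. Theory Related Fields} 150, 663--690.

\bibitem[Last and Penrose(2018)]{LP18}
Last, G. and Penrose, M.~D. (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press.

\bibitem[Nemirovski(1992)]{N92}
Nemirovski, A. (1992). Information-based complexity of linear operator equations. \emph{J. Complexity} 8, 153--175.

\bibitem[Nemirovski et~al.(2009)]{NJLS09}
Nemirovski, A., Juditsky, A., Lan, G. and Shapiro, A. (2009). Robust stochastic approximation approach to stochastic programming. \emph{SIAM J. Optim.} 19, 1574--1609.

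\bibitem[Nemirovski and Yudin(1983)]{NY83}
Nemirovski, A. and Yudin, D. (1983). \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley.

\bibitem[Shalev-Shwartz et~al.(2010)]{SSSS10}
Shalev-Shwartz, S., Shamir, O., Srebro, N. and Sridharan, K. (2010). Learnability, stability and uniform convergence. \emph{J. Mach. Learn. Res.} 11, 2635--2670.

\bibitem[Soloff et~al.(2024)]{SBW24}
Soloff, J.~A., Barber, R.~F. and Willett, R. (2024). Stability via resampling: statistical problems beyond the real line. arXiv:2405.09511.

\bibitem[Srebro et~al.(2010)]{SST10}
Srebro, N., Sridharan, K. and Tewari, A. (2010). Optimistic rates for learning with a smooth loss. arXiv:1009.3896.

\bibitem[Warmuth and Vishwanathan(2005)]{WV05}
Warmuth, M.~K. and Vishwanathan, S.~V.~N. (2005). Leaving the span. In \emph{Conference on Learning Theory}.

\bibitem[Zoll and Grimmer(2026)]{ZG26}
Zoll, A. and Grimmer, B. (2026). A complete characterization of optimal subgradient methods for Lipschitz convex minimization. arXiv:2607.19240.

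\end{thebibliography}

\end{document}
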